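\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\spec}{sp}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathfrak H}
\theoremstyle{definition}
\newtheorem{point}{}[section]
\newtheorem{remark}[point]{Remark}
\newtheorem{example}[point]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[point]{Lemma}
\newtheorem{theorem}[point]{Theorem}
\newcommand{\qedremark}{\hfill$\triangle$}
\newcommand{\qedexample}{\hfill$\diamondsuit$}

\title[The BCH expansion at the critical norm]{The BCH expansion at the critical norm $\pi$.\\ A proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lakos proved that the Baker--Campbell--Hausdorff (BCH) expansion of finitely many matrices has convergence radius greater than $1$ whenever their operator norms add up to at most $\pi$.
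We give a short proof, in which one application of Parseval's identity replaces the conformal range and the analysis of geodesics.
The logarithmic and infinite dimensional versions of the theorem follow as well.
The same Fourier expansion gives an asymptotically sharp bound for the individual terms of the Magnus expansion on Hilbert spaces.
\end{abstract}
\maketitle

\section*{Introduction}

Our subject is the finite critical BCH convergence theorem of Lakos \cite[Theorem 3.11]{L2}.
It says that if $A_1,\ldots,A_k$ are real or complex square matrices with $\|A_1\|+\ldots+\|A_k\|\leq\pi$, then the expansion of $\log(\ee^{zA_1}\cdots\ee^{zA_k})$ in powers of $z$ has convergence radius greater than $1$.
We prove it in full, without using any result of \cite{L2}.

\textbf{Background on the critical norm.}
For cumulative norm below $\pi$, convergence of the BCH expansion goes back to unpublished work of Mityagin.
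The corresponding theorem for the Magnus expansion is due to Moan and Niesen \cite{MN} for matrices, and to Casas \cite{Ca} for Hilbert space operators.
These two papers bound the angle through which a solution of $x'=B(t)x$ can turn, and so keep the spectrum away from the negative axis.
The existence of the logarithm under this condition had been settled by Sch\"affer \cite{Sch}.

There is no room to relax the hypotheses.
Above $\pi$, the BCH expansion can diverge for $2\times2$ matrices (Vinokurov).
At $\pi$, divergence occurs for the Magnus expansion of $2\times2$ matrices (Moan), and for the BCH expansion in infinite dimension (Lakos).
See \cite[Sections 4 and 6]{L2} for these examples and their sources.

The only earlier proof of the critical theorem known to us is the one in \cite{L2}.
It equips the space of nonzero vectors with a logarithmic metric, classifies the shortest paths, and proves a length inequality together with its equality case.
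From these it locates the conformal range of the product of exponentials, analyses the boundary points of that range, and removes the corresponding invariant subspaces.
We keep two ideas from the earlier work: the spectral criterion of \cite{MN}, \cite{Ca}, and Lakos's removal of a common part of the operators.
The geometric argument is replaced by Lemma \ref{lem:key}, where a single inequality between Fourier coefficients gives both the spectral bound and its equality case.
That inequality is an antiperiodic form of Wirtinger's inequality.
Applying Wirtinger's inequality to differential equations in this way is not new: Busenberg, Fisher, Martelli \cite{BFM} used it to reprove Yorke's lower bound \cite{Y} for the periods of Lipschitz equations.

\textbf{Outline of content.}
Section \ref{sec:spectral} recalls the spectral criterion.
Section \ref{sec:main} contains the key lemma and the theorem.
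These two sections are the whole proof.
In Section \ref{sec:cont} we deduce the two companion results, \cite[Theorems 3.12 and 3.15]{L2}.
In Section \ref{sec:growth} we apply the method to the individual Magnus terms, and improve the estimate of \cite{L2} by a factor of order $n$ in degree $n$.

\textbf{Notation and terminology.}
$\HH$ is a Hilbert space with norm $|\cdot|$, and $\|\cdot\|$ is the operator norm.
A real Hilbert space is always replaced by its complexification, which changes no operator norms.
An operator $T$ is \emph{$\log$-able} if $\spec(T)\cap(-\infty,0]=\emptyset$.
Its principal logarithm is then
\begin{equation}\label{eq:log}
\log T=\int_0^1(T-1)\bigl(\lambda+(1-\lambda)T\bigr)^{-1}\dd\lambda .
\end{equation}
For bounded operators $A_1,\ldots,A_k$ we put
\begin{equation}\label{eq:U}
U(z)=\ee^{zA_1}\cdots\ee^{zA_k},\qquad
\log U(z)=\sum_{n=1}^\infty\mu_nz^n\quad\text{for small }z\in\mathbb C.
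\end{equation}
Thus $\mu_n$ is the degree $n$ part of the formal series $\log(\ee^{A_1}\cdots\ee^{A_k})$, and $\sum\mu_n$ is the (multiple) BCH expansion.
Its \emph{convergence radius} is that of $\sum\mu_nz^n$, and its \emph{cumulative norm} is $p=\|A_1\|+\ldots+\|A_k\|$.
Discarding the zero operators, and the trivial case $p=0$, we write
\begin{equation}\label{eq:normal}
A_j=\tau_jB_j,\quad \tau_j=\frac\pi p\|A_j\|>0;\qquad\text{so that}\qquad
\tau_1+\ldots+\tau_k=\pi,\quad\|B_j\|=\frac p\pi .
\end{equation}

\section{The spectral criterion}\label{sec:spectral}

The following is standard, cf.~\cite{MN}, \cite{Ca}, \cite[Theorem 1.4]{L2}.

\begin{lemma}\label{lem:spectral}
(a) If $U(z)$ is $\log$-able for $|z|<r$, then $\log U(z)=\sum\mu_nz^n$ for $|z|<r$.

(b) If $U(z)$ is $\log$-able for $|z|\leq1$, then (a) applies with some $r>1$.
\end{lemma}
\begin{proof}
$U(z)$ is $\log$-able exactly when $\lambda+(1-\lambda)U(z)$ is invertible for all $\lambda\in[0,1]$.
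By the compactness of $[0,1]$, the set of such $z$ is open, which gives (b).
By \eqref{eq:log}, the function $\log U(z)$ is holomorphic on this set, which gives (a).
\end{proof}

\section{Antiperiodic solutions and the BCH expansion}\label{sec:main}

Let $L^2=L^2([0,\pi],\mathrm dt/\pi;\HH)$.
The functions $\ee^{\ii mt}$ with $m$ odd are the usual trigonometric system of $[0,\pi]$ multiplied by $\ee^{\ii t}$.
Hence Parseval's identity holds in the form
\[
\|f\|_{L^2}^2=\sum_{m\text{ odd}}|\hat f(m)|^2,\qquad
\hat f(m)=\frac1\pi\int_0^\pi\ee^{-\ii mt}f(t)\dd t .
\]
We call $y:[0,\pi]\to\HH$ \emph{antiperiodic} if it is continuous, piecewise $C^1$, and $y(\pi)=-y(0)$.
For such $y$, integration by parts leaves no boundary term, so
\begin{equation}\label{eq:parts}
\widehat{y'}(m)=\ii m\,\hat y(m)\qquad(m\text{ odd}).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\|B_j\|\leq1$ and $\tau_j>0$, with $\tau_1+\ldots+\tau_k=\pi$.
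Suppose that $T=\ee^{\tau_1B_1}\cdots\ee^{\tau_kB_k}$ has an eigenvalue in $(-\infty,0]$.
Then there is a vector $a\neq0$ such that
\[
B_1a=\ldots=B_ka=\ii a\qquad\text{or}\qquad B_1a=\ldots=B_ka=-\ii a .
\]
\end{lemma}
\begin{proof}
Divide $[0,\pi]$, from left to right, into intervals $I_k,\ldots,I_1$ of lengths $\tau_k,\ldots,\tau_1$, and put $B(t)=B_j$ on $I_j$.
Every solution of $x'=Bx$ satisfies $x(\pi)=Tx(0)$.

As $T$ is invertible, the eigenvalue is $-\ee^{\pi c}$ for some $c\in\mathbb R$.
Start $x$ at a corresponding eigenvector.
Then $y(t)=\ee^{-ct}x(t)$ is nonzero and antiperiodic, and $y'+cy=By$.
By \eqref{eq:parts} and Parseval's identity,
\[
\sum_{m\text{ odd}}(c^2+m^2)\,|\hat y(m)|^2=\|By\|_{L^2}^2\leq\|y\|_{L^2}^2=\sum_{m\text{ odd}}|\hat y(m)|^2 .
\]
Since $m^2\geq1$, this forces $c=0$, and $\hat y(m)=0$ for $m\neq\pm1$.
Thus $y(t)=\ee^{\ii t}a_++\ee^{-\ii t}a_-$, where $a_+$ and $a_-$ are not both $0$.
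Inside $I_j$, the equation $y'=B_jy$ now reads
\[
\ee^{\ii t}(B_j-\ii)a_++\ee^{-\ii t}(B_j+\ii)a_-=0 .
\]
The functions $\ee^{\pm\ii t}$ are linearly independent on $I_j$, so $B_ja_\pm=\pm\ii a_\pm$ for every $j$.
\end{proof}

\begin{theorem}\label{th:main} (The critical BCH theorem, \cite[Theorem 3.11]{L2}.)

Let $A_1,\ldots,A_k$ be operators on a finite dimensional real or complex Hilbert space, with $\|A_1\|+\ldots+\|A_k\|\leq\pi$.
Then their BCH expansion has convergence radius greater than $1$.
In particular, $\sum\mu_n$ converges absolutely, and $\exp\sum\mu_n=\ee^{A_1}\cdots\ee^{A_k}$.
\end{theorem}
\begin{proof}
Use \eqref{eq:normal}, so that $\|B_j\|\leq1$.
Call a vector $a\neq0$ \emph{critical} if $B_1a=\ldots=B_ka=\omega a$ with $|\omega|=1$.
Such a vector is also an eigenvector of every $B_j^*$, because
\[
|B_j^*a-\bar\omega a|^2=|B_j^*a|^2-|a|^2\leq0 .
\]
Hence, if $V$ is the span of the critical vectors, then both $V$ and $V^\perp$ are invariant under every $B_j$.
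We may therefore treat the expansion on these two subspaces separately.

On $V$ the operators $B_j$ coincide, so $\mu_n|_V=0$ for $n\geq2$.

On $V^\perp$, suppose that $U(z)$ has an eigenvalue in $(-\infty,0]$ for some $|z|\leq1$.
Lemma \ref{lem:key}, applied to the operators $zB_j|_{V^\perp}$, gives a nonzero $a\in V^\perp$ with $zB_1a=\ldots=zB_ka=\pm\ii a$.
Then $|z|=1$ and $a$ is critical, contrary to $a\in V^\perp$.
As the dimension is finite, it follows that $U(z)|_{V^\perp}$ is $\log$-able for all $|z|\leq1$.
By Lemma \ref{lem:spectral}, the convergence radius on $V^\perp$ is greater than $1$.

Finally, the identity $\exp\sum\mu_nz^n=U(z)$ extends analytically from small $z$ to $z=1$.
\end{proof}

\section{Antiperiodic solutions and the BCH expansion (continued)}\label{sec:cont}

In this section $p=\pi$, so that $B_j=A_j/\|A_j\|$.

\begin{theorem}\label{th:log} (The logarithmic version, \cite[Theorem 3.12]{L2}.)

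Let $\dim\HH<\infty$.

(a) If the $B_j$ have no common eigenvector for $\ii$, and none for $-\ii$, then $U(1)$ is $\log$-able and $\log U(1)=\sum\mu_n$.

(b) If there is no critical vector, then there is $r>1$ such that, for $|z|<r$, the operator $U(z)$ is $\log$-able and $\log U(z)=\sum\mu_nz^n$.
\end{theorem}
\begin{proof}
(a) By Lemma \ref{lem:key}, $U(z)$ is $\log$-able for $|z|<1$ and for $z=1$.
Let $z\nearrow1$ in Lemma \ref{lem:spectral}(a).
Both sides are continuous at $z=1$, the series by Theorem \ref{th:main}.

(b) This is the case $V=0$ of the preceding proof.
\end{proof}

\begin{remark}
For real operators, a common eigenvector $u+\ii v$ for $\ii$ means that $B_ju=-v$ and $B_jv=u$ for all $j$.
This is the common eigenblock of \cite{L2}.
Also, $V$ is the (complexified) common part of the $B_j$ in the sense of \cite{L2}, so (b) is the case called reduced there.
\qedremark
\end{remark}

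Lemma \ref{lem:key} holds in any dimension.
To apply it to spectral points which are not eigenvalues, we use a theorem of Berberian \cite{B}: there are a Hilbert space $\HH^\circ$ and an isometric unital $*$-homomorphism $T\mapsto T^\circ$ from $\mathcal B(\HH)$ to $\mathcal B(\HH^\circ)$ such that the eigenvalues of $T^\circ$ are exactly the approximate eigenvalues of $T$.
We call $\omega$ a \emph{common approximate eigenvalue} if there is a sequence of unit vectors $a_s$ with $B_ja_s-\omega a_s\to0$ for all $j$.

\begin{theorem}\label{th:inf} (The version for arbitrary dimension, \cite[Theorem 3.15]{L2}.)

(a) If neither $\ii$ nor $-\ii$ is a common approximate eigenvalue, then $U(1)$ is $\log$-able and $\sum\mu_n$ is Abel summable to $\log U(1)$.

(b) If there is no common approximate eigenvalue of modulus $1$, then the conclusion of Theorem \ref{th:log}(b) holds.
\end{theorem}
\begin{proof}
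Suppose that $|z|\leq1$ and $U(z)$ is not $\log$-able.
The least point of $\spec(U(z))\cap(-\infty,0]$ is a boundary point of the spectrum.
Hence it is an approximate eigenvalue of $U(z)$, and so an eigenvalue of $U(z)^\circ$.
Lemma \ref{lem:key}, applied to the $zB_j^\circ$, shows that $|z|=1$ and that the $B_j^\circ$ have a common eigenvector for $\omega=\pm\ii/z$.
Put $S=\sum_j(B_j-\omega)^*(B_j-\omega)$.
Then $0$ is an eigenvalue of $S^\circ$, so there are unit vectors $a_s$ with
$\sum_j|B_ja_s-\omega a_s|^2=\langle Sa_s,a_s\rangle\to0$.
Thus $\omega$ is a common approximate eigenvalue.

Consequently, $U(z)$ is $\log$-able for $|z|<1$ and $z=1$ in case (a), and for $|z|\leq1$ in case (b).
Apply Lemma \ref{lem:spectral}, letting $z\nearrow1$ in case (a).
\end{proof}

\section{Growth estimates for the individual terms}\label{sec:growth}

Now let $\HH$ have any dimension, and let $B:[0,\pi]\to\mathcal B(\HH)$ be piecewise continuous, with $\|B(t)\|\leq p/\pi$.
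Let $U(z)$ be the operator taking $x(0)$ to $x(\pi)$ for the solutions of $x'=zBx$.
The Taylor coefficients $\mu_n$ of $\log U(z)$ at $0$ are the terms of the Magnus expansion.
The step function in the proof of Lemma \ref{lem:key} gives back \eqref{eq:U}.

Generating the Magnus terms from the integrand of \eqref{eq:log} is the resolvent method of Mielnik, Pleba\'nski \cite{MP}; it is developed with integral kernels in \cite{L1A}.
We combine it with the Fourier expansion of Section \ref{sec:main}.
For $c\in\mathbb R$, let $G_c$ be the operator on $L^2$ which multiplies $\hat f(m)$ by $(c+\ii m)^{-1}$.
Then $\|G_c\|=(1+c^2)^{-1/2}$.
We write $e_c(t)=\ee^{ct}$ and $\mathrm M[f]=\frac1\pi\int_0^\pi f$, and let $B$ act on $L^2$ pointwise.

\begin{lemma}\label{lem:formula}
For $n\geq1$ and $v\in\HH$,
\begin{equation}\label{eq:formula}
\mu_nv=\frac{\pi^2}4\int_{-\infty}^\infty
\frac{\mathrm M\bigl[e_c\,B(G_cB)^{n-1}(e_{-c}v)\bigr]}{\cosh^2(\pi c/2)}\dd c .
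\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be so small that $\|U(z)-1\|<1$ and $|z|p<\pi$.
Let $0<\lambda<1$, and write $\lambda/(1-\lambda)=\ee^{\pi c}$.
Take the solution of $x'=zBx$ with $x(0)=(\lambda+(1-\lambda)U(z))^{-1}v$, and put $w=e_{-c}x$.
The integrand of \eqref{eq:log} for $T=U(z)$, applied to $v$, is
\[
x(\pi)-x(0)=\pi z\,\mathrm M[e_cBw].
\]
Since $\lambda x(0)+(1-\lambda)x(\pi)=v$, the function $y=e_{-c}(x-v)$ is antiperiodic.
It satisfies $y'+cy=zBw$, so $y=zG_cBw$ by \eqref{eq:parts}.
That is, $w=e_{-c}v+zG_cBw$, whence
\[
w=\sum_{n\geq1}z^{n-1}(G_cB)^{n-1}(e_{-c}v).
\]
So the coefficient of $z^n$ in the integrand is $\pi\,\mathrm M[e_cB(G_cB)^{n-1}(e_{-c}v)]$.
By Cauchy's formula, taking this coefficient commutes with the integration in $\lambda$.
It remains to substitute $\mathrm d\lambda=\pi\dd c/(4\cosh^2(\pi c/2))$.
\end{proof}

For $n\geq3$, consider the Wallis integrals
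\[
W_n=\int_{-\infty}^\infty(1+c^2)^{-\frac{n-1}2}\dd c=\int_{-\pi/2}^{\pi/2}\cos^{n-3}\theta\dd\theta .
\]
They satisfy $W_n\leq\pi$, and $W_n=\sqrt{2\pi/n}\,(1+o(1))$ as $n\to\infty$.

\begin{theorem}\label{th:growth}
For $n\geq3$,
\[
\|\mu_n\|\leq\frac{\pi^2}4\,W_n\left(\frac p\pi\right)^n .
\]
\end{theorem}
\begin{proof}
We have $\|B(G_cB)^{n-1}\|\leq(p/\pi)^n(1+c^2)^{-(n-1)/2}$, and
\[
\frac{\|e_c\|_{L^2}\|e_{-c}\|_{L^2}}{\cosh^2(\pi c/2)}
=\frac{\sinh\pi c}{\pi c\,\cosh^2(\pi c/2)}
=\frac{\tanh(\pi c/2)}{\pi c/2}\leq1 .
\]
Apply the Cauchy--Schwarz inequality to the mean in \eqref{eq:formula}.
\end{proof}

\begin{remark}
The bound holds for every Magnus expansion of cumulative norm $p$.
Indeed, its time-ordered exponential is, locally uniformly in $z$, a limit of products \eqref{eq:U} of cumulative norm at most $p$, and the coefficients $\mu_n$ pass to the limit.
The estimate in \cite[Theorem 9.16(b)]{L2} has $2\pi\sqrt{\ee n}$ in place of $\frac{\pi^2}4W_n$.
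It is noted there that this exceeds the terms of a $2\times2$ example by a factor linear in $n$.
Theorem \ref{th:growth} removes that factor, and the next example shows that its constant is asymptotically optimal.
\qedremark
\end{remark}

\begin{example}
Fix $n\geq4$, and let $v_0,\ldots,v_n$ be an orthonormal basis of $\mathbb C^{n+1}$.
Let $u_0=u_n=1$.
For $0<j<n$, let $u_j(t)=\ee^{\ii t}$ if $j$ is odd, and $u_j(t)=\ee^{-\ii t}$ if $j$ is even.
Define the weighted shift
\[
B(t)v_{j-1}=\frac{u_j(t)}{u_{j-1}(t)}\,v_j\quad(1\leq j\leq n),\qquad B(t)v_n=0 .
\]
Then $\|B(t)\|=1$, so we take $p=\pi$.
Here $B$ sends $u_{j-1}v_{j-1}$ to $u_jv_j$, and $G_c$ multiplies $u_jv_j$ by $(c\pm\ii)^{-1}$ for $0<j<n$, with alternating signs.
Therefore
\[
B(G_cB)^{n-1}v_0=(1+c^2)^{-\frac{n-1}2}\,\varepsilon_n(c)\,v_n ,
\]
where $\varepsilon_n(c)=1$ for odd $n$, and $\varepsilon_n(c)=(c-\ii)/\sqrt{1+c^2}$ for even $n$.

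Write the integrand of \eqref{eq:formula} for $v=v_0$ as $(1+c^2)^{-(n-1)/2}g_n(c)$.
The proof of Theorem \ref{th:growth} gives $|g_n(c)|\leq1$.
For $|c|\leq1$, replacing $e_{\pm c}$ and $\cosh(\pi c/2)$ by $1$ changes $g_n(c)$ by $O(|c|)$, uniformly in $n$, because $\|B(G_cB)^{n-1}\|\leq(1+c^2)^{-(n-1)/2}$.
Hence $|g_n(c)-\varepsilon_n(0)v_n|\leq C|c|$ for all real $c$, with an absolute constant $C$.
Since $\int_{-\infty}^\infty|c|(1+c^2)^{-(n-1)/2}\dd c=2/(n-3)$, we obtain
\[
|\mu_nv_0|=\frac{\pi^2}4W_n+O\!\left(\frac1n\right).
\]
Thus the supremum of $\|\mu_n\|$ over all Magnus expansions of cumulative norm $\pi$ on Hilbert spaces is $\frac{\pi^2}4\sqrt{2\pi/n}\,(1+o(1))$.
\qedexample
\end{example}

\end{document}
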